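\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\EE}{\mathbb E}

\title{The algorithmic threshold for universality of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cF_n(d)$ consist of the $n$-vertex graphs of maximum degree at most $d$. Put $\kappa_2=5/3$, $\kappa_3=9/4$ and $\kappa_d=d-1$ for $d\ge4$. We give a deterministic polynomial-time algorithm which, for $p\ge n^{-1/\kappa_d+\varepsilon}$, with high probability embeds every member of $\cF_n(d)$ into $G(n,p)$. For $p\le n^{-1/\kappa_d-\varepsilon}$ we exhibit members of $\cF_n(d)$ that cannot be found by stable algorithms, low-degree polynomials or bounded-depth circuits, although they are present down to $p=n^{-2/(d+1)+o(1)}$. For $d\ge4$ the exponent $1/(d-1)$ is the exact threshold both for stable algorithms and for algorithms that discover the copy in small pieces. These lower bounds are unconditional.
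\end{abstract}

\maketitle

\section{Introduction}

The random graph $G(n,p)$ has a vertex set $V$ of size $n$, and its edges appear independently with probability $p$. A property holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$. Write $\cF_n(d)$ for the family of $n$-vertex graphs of maximum degree at most $d$. For a single member of this family, the containment problem is well understood. Any given $H\in\cF_n(d)$ a.a.s.\ appears by $p=n^{-2/(d+1)+o(1)}$, and the $K_{d+1}$-factor appears no earlier~\cite{JKV,FKNP}.

A graph is \emph{$\cF_n(d)$-universal} if it contains all members of $\cF_n(d)$. The study of this property in random graphs began with~\cite{ACKRRS}. Dellamonica, Kohayakawa, R\"odl and Ruci\'nski~\cite{DKRR} for $d\ge3$, and Kim and Lee~\cite{KL} for $d=2$, gave embedding algorithms that work when $p\ge C(\log n/n)^{1/d}$. Kim and Lee asked for the best exponent. Ferber and Nenadov~\cite{FN} raised it to $1/(d-1/2)$ for $d\ge3$. Conlon, Ferber, Nenadov and \v Skori\'c~\cite{CFNS} reached $1/(d-1)$ for $d\ge3$ and almost spanning graphs. Ferber, Kronenberg and Luh~\cite{FKL} used~\cite{JKV} to obtain the optimal exponent $2/3$ for $d=2$. Recently Campos, Morris, Morris and Riordan applied a container theorem of Campos and Cheng~\cite{CC} to prove the following.

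\begin{theorem}[\cite{CMMR}]\label{thm:CMMR}
If $d\ge2$, $\varepsilon>0$ and $p\ge n^{-2/(d+2)+\varepsilon}$, then $G(n,p)$ is a.a.s.\ $\cF_n(d)$-universal.
\end{theorem}

The arguments of \cite{JKV,FKNP,CMMR} show that a copy exists but give no efficient way of finding it. We ask how small $p$ may be if the copy has to be found. Let
\[
\lambda_d=\frac d2+\frac d{d+1}\qquad\text{and}\qquad \kappa_d=\max\{d-1,\lambda_d\}.
\]
Thus $1/\kappa_d$ equals $3/5$ for $d=2$, $4/9$ for $d=3$, and $1/(d-1)$ for $d\ge4$. It lies strictly between $1/d$ and $2/(d+1)$.

Greedy and absorbing algorithms look at the host graph $G$ in a particular way. In a \emph{search of width $w$}, one submits an ordered list of sets, each consisting of at most $w$ pairs of vertices. The answer is the first listed set contained in $E(G)$, or the statement that there is none. The edges of the returned set are said to be \emph{discovered}.

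\begin{theorem}\label{thm:alg}
Let $d\ge2$, $0<\alpha<1/\kappa_d$ and $p\ge n^{-\alpha}$. There is a deterministic polynomial-time algorithm such that a.a.s.\ $G=G(n,p)$ has the following property: for every $H\in\cF_n(d)$, the algorithm finds an embedding of $H$ into $G$. It accesses $G$ only by searches of bounded width, and it discovers $O(n)$ edges.
\end{theorem}

For $d=3$ this also improves the exponent $2/5$ of~\cite{FN} and of Theorem~\ref{thm:CMMR}. For $d\ge4$ the next theorem shows that no algorithm of this kind does better. It allows unlimited computation and any number of searches.

\begin{theorem}\label{thm:search}
Let $d\ge3$, $\alpha>1/(d-1)$ and $p\le n^{-\alpha}$. There is $\delta>0$ such that the following holds for almost every $d$-regular graph $H$ on $n$ vertices. If an algorithm accesses $G(n,p)$ only by searches of width at most $\delta n$ and discovers at most $n^{1+\delta}$ edges, then these edges contain a copy of $H$ with probability at most $n^{-\delta n}$.
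\end{theorem}

The same exponents govern algorithms that see the whole graph but are stable under noise. Let $G=G(n,p)$, and obtain $G'$ by resampling each pair independently with probability $\rho$. For a graph $H$ and an algorithm $\cA$, let $\pi(\cA,H,\rho,k)$ be the probability that $\cA(G)$ and $\cA(G')$ are embeddings of $H$ into $G$ and $G'$, respectively, which differ on at most $k$ vertices. A randomized algorithm uses the same random bits in both runs.

\begin{theorem}\label{thm:stable}
Let $d\ge2$ and let $n$ be sufficiently large.
\begin{enumerate}[$(a)$]
\item Let $0<\alpha<1/\kappa_d$ and $p=n^{-\alpha}$. For every $\delta>0$ there are a constant $\rho>0$ and a randomized polynomial-time algorithm $\cA$ with $\pi(\cA,H,\rho,\delta n)\ge1-\delta$ for all $H\in\cF_n(d)$.
\item Let $d\ge3$, $\alpha>1/(d-1)$ and $p\le n^{-\alpha}$. There is $\delta>0$ such that almost every $d$-regular graph $H$ on $n$ vertices satisfies $\pi(\cA,H,\rho,\delta n)\le e^{-\delta\rho n}$ for all $\cA$ and all $\rho\in(0,1]$.
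\item Let $\alpha>1/\lambda_d$ and $p\le n^{-\alpha}$. There is $\delta>0$ such that the $K_{d+1}$-factor $H$ on $n$ vertices satisfies $\pi(\cA,H,\rho,n^\delta)\le e^{-\rho n/2}+o(1)$, uniformly in $\cA$ and $\rho$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:models}
Let $d\ge2$, $\alpha>1/\kappa_d$ and $p\le n^{-\alpha}$. If $d\ge4$, take $H$ and $k=\delta n$ from Theorem~\ref{thm:stable}$(b)$. If $d\le3$, take $H$ and $k=n^\delta$ from Theorem~\ref{thm:stable}$(c)$. Each of the following finds $H$ in $G(n,p)$ with probability $o(1)$.
\begin{enumerate}[$(i)$]
\item A family $f=(f_{v,x})_{v\in V(H),x\in V}$ of polynomials of degree $o(k)$ in the edge indicators, with $\EE\|f\|_2^2=O(n)$. Here $f$ finds $H$ if there is an embedding $\varphi$ such that, for all but $k/4$ vertices $v$, we have $f_{v,\varphi(v)}\ge2/3$ and $f_{v,x}\le1/3$ for all $x\ne\varphi(v)$.
\item A circuit of \textsc{and}, \textsc{or} and \textsc{not} gates with unbounded fan-in, constant depth $b$ and size at most $\exp(k^{1/(b+2)})$, which outputs the image of each vertex in binary.
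\end{enumerate}
\end{corollary}

A lower bound for all polynomial-time algorithms would imply $\mathrm P\ne\mathrm{NP}$, and none is claimed. For $d\ge4$ our upper and lower bounds meet inside each of the two classes above. For $d=2,3$ they meet at the same exponent, but we do not show that our algorithm is stable on the finer scale of part $(c)$.

The algorithm combines rooted extensions, as in~\cite{Spencer,CFNS}, with chains of gadgets in which one vertex has two possible images. For triangle factors such gadgets, and the exponent $3/5$, are due to Krivelevich~\cite{Kriv}. Part $(c)$ explains why that method stops at $3/5$. Nenadov~\cite{Nenadov} and Morris~\cite{Morris} developed the gadgets for clique factors in pseudorandom graphs, and the use of flexible structures of increasing sizes comes from their work. The proof of part $(b)$ uses the overlap gap method~\cite{GS,RV,GJW}, in the sequential form of Wein~\cite{Wein}, with a correlation inequality like that of Huang and Sellke~\cite{HS}. The passage from stability to polynomials and circuits follows~\cite{GJW}. Searches generalize the edge queries of~\cite{FKSV}.

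Section~\ref{sec:good} reduces Theorem~\ref{thm:alg} to two lemmas, which are proved in Sections~\ref{sec:embed} and~\ref{sec:random}. Section~\ref{sec:stable} proves Theorem~\ref{thm:stable}$(a)$, and Section~\ref{sec:hard} contains the lower bounds.

\medskip
\noindent\textbf{Notation and convention:} Elements of $V$ are called \emph{positions}. We write $e(X)$ for the number of edges inside $X$, and $e(X,R)$ for the number between disjoint sets $X$ and $R$. The closed neighborhood of $v$ is $N[v]$. Throughout, $n$ is large. We assume that $dn$ is even when $H$ is $d$-regular, and that $d+1$ divides $n$ when $H$ is a $K_{d+1}$-factor.

\section{Good graphs and two lemmas}\label{sec:good}

Until the end of Section~\ref{sec:stable}, fix $d\ge2$, $\kappa=\kappa_d$, $0<\alpha<1/\kappa$ and $p=n^{-\alpha}$. Choose an integer $L\ge2$ with $\kappa':=\kappa L/(L-1)<1/\alpha$, and set
\[
\beta=1-\alpha\kappa',\qquad h=\lceil10/\beta\rceil,\qquad q=n^{1/h},\qquad M=L(d+1)^{L+2}.
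\]
Let $0<\gamma\le d^{-3L-2}$ be a constant, and let $c=(\gamma/(4M))^M/2$.

We fix a partition of $V$ into \emph{cells}, arranged in $h$ \emph{levels}. For $2\le i\le h$, level $i$ consists of $N_i=\lfloor q^{h-i+1}\rfloor$ cells of size $\lceil q^{i-2}\rceil$. These cells cover $O(n/q)$ positions. The other $N_1=n-O(n/q)$ positions are the one-element cells of level $1$. Put $t_i=\lceil N_iq^{-4}\rceil$. Note that $t_h=1$, that $N_h\to\infty$, and that $N_{i+1}=(1+o(1))N_i/q$.

A \emph{pattern} is a graph $P$ on at most $M$ vertices, partitioned into an independent set $R$ of \emph{roots} and a nonempty set $S$. It is \emph{light} if every nonempty $X\subset S$ satisfies
\begin{equation}\label{eq:light}
e(X)+e(X,R)\le\kappa'|X|\qquad\text{and}\qquad e(X)\le\kappa'(|X|-1).
\end{equation}
A \emph{task} is a pattern together with an injection $R\to V$. Let $G$ be a graph on $V$ and $\cC$ a family of cells. A \emph{solution in $\cC$} is an extension of this injection to an embedding of $P$ into $G$ which sends the vertices of $S$ into distinct cells of $\cC$.

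\begin{definition}
The graph $G$ is \emph{good} if the following holds for every light pattern $P$, every level $i$, every family $\cC$ of cells of level $i$, and every sequence of $t_i$ tasks with pattern $P$ whose sets of root images are pairwise disjoint.
\begin{enumerate}[$(P1)$]
\item If $|\cC|\ge\max\{N_iq^{-2},|S|\}$, then one of the tasks has a solution in $\cC$.
\item If $i=1$ and $|\cC|\ge\gamma n/2$, then one of the tasks has at least $cn^{|S|}p^{e(P)}$ solutions in $\cC$.
\end{enumerate}
\end{definition}

Property (P2) is needed only in Section~\ref{sec:stable}.

\begin{lemma}\label{lem:embed}
There is a deterministic polynomial-time algorithm that embeds any $H\in\cF_n(d)$ into any good graph. It uses only searches of bounded width and discovers $O(n)$ edges.
\end{lemma}

\begin{lemma}\label{lem:random}
The random graph $G(n,n^{-\alpha})$ is a.a.s.\ good.
\end{lemma}

Adding edges preserves goodness, so these two lemmas imply Theorem~\ref{thm:alg}.

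\section{Embedding into a good graph}\label{sec:embed}

We shall set aside some vertices of $H$ for each cell, in such a way that they can cover the cell minus any one of its positions. The rest of $H$ then has to use exactly one position of each cell. This is done greedily, and the few cells left over at one level are covered with the help of the higher levels.

\subsection{Light patterns}
A subgraph of $H$ on $j\ge1$ vertices has at most $j\min\{d,j-1\}/2$ edges. Hence
\begin{equation}\label{eq:density}
e_H(X)\le\tfrac{d+1}2(|X|-1)\le\kappa(|X|-1)\qquad\text{for }\emptyset\ne X\subset V(H).
\end{equation}

\begin{lemma}\label{lem:piece}
Let $S\ne\emptyset$ and $R$ be disjoint subsets of $V(H)$ with $|S\cup R|\le M$. Suppose that each component $C$ of $H[S]$ has at least $L$ vertices, or has a neighbor outside $S\cup R$, or has at most one neighbor in $R$. Then the edges of $H$ inside $S$ and between $S$ and $R$ form a light pattern.
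\end{lemma}

\begin{proof}
The second inequality in~\eqref{eq:light} follows from~\eqref{eq:density}. The first is additive over components, so let $X\subset C$. If $C$ has at most one neighbor in $R$, apply~\eqref{eq:density} to $X$ together with that neighbor. Otherwise let $z$ be the number of edges from $X$ to $V(H)\setminus(X\cup R)$. Summing degrees gives
\[
e(X)+e(X,R)\le d|X|-e(X)-z.
\]
If $X\ne C$, or if $C$ has a neighbor outside $S\cup R$, then every component of $H[X]$ contributes to $z$. In this case $e(X)+z\ge|X|$, and the right-hand side is at most $(d-1)|X|$. In the remaining case $X=C$ and $|X|\ge L$, so it is at most $(d-1)|X|+1\le\kappa'|X|$.
\end{proof}

For $v\in V(H)$, let $B(v)$ be the set of vertices within distance $L$ of $v$. Let $Q(v)$ consist of $N[v]$ and all components of $H-N[v]$ that have fewer than $L$ vertices and have a neighbor in $N[v]$. Then $Q(v)\subset B(v)$ and $|B(v)|\le d^{L+1}$.

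Suppose that $v_1,\dots,v_L$ have pairwise distances greater than $3L$. Their \emph{chain} is the following pattern. Take the graphs $H[Q(v_j)]-v_j$ and new vertices $y_0,\dots,y_L$. For each $j$, join both $y_{j-1}$ and $y_j$ to all neighbors of $v_j$. The roots are $y_0$ and $y_L$, and we call $y_1,\dots,y_{L-1}$ the \emph{joints}. Either of $y_{j-1},y_j$ can play the part of $v_j$.

\begin{lemma}\label{lem:chain}
Every chain is light.
\end{lemma}

\begin{proof}
Let $Q_j^+$ be the subgraph induced by $Q(v_j)\setminus\{v_j\}$ and $y_{j-1},y_j$. We claim that every nonempty set $X$ of its vertices satisfies
\begin{equation}\label{eq:twin}
e(X)\le\kappa(|X|-1).
\end{equation}
If $X$ misses $y_{j-1}$ or $y_j$, this is~\eqref{eq:density}. Otherwise put $a=|X|-1$ and $b=\min\{d,a-1\}$. Then $e(X)\le ab/2+b\le a\big(b/2+b/(b+1)\big)\le\lambda_da$, as claimed.

Gluing two graphs at one vertex preserves~\eqref{eq:twin}, so it holds in the whole chain. This gives the second inequality in~\eqref{eq:light}. For the first, let $X$ be a nonempty set of non-roots. If $X$ contains every joint, then $|X|\ge L-1$ and $e(X\cup R)\le\kappa(|X|+1)\le\kappa'|X|$. If not, a missing joint splits $X\cup R$ into two nonempty sets with no edges between them, and $e(X\cup R)\le\kappa|X|$.
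\end{proof}

\subsection{Partition of $H$}
Order the positions in each cell, and call two consecutive positions a \emph{link}. There are $O(n/q)$ links. Greedily choose at least $nd^{-3L-1}\ge2\gamma n$ vertices of $H$ at pairwise distances greater than $3L$. For $\lceil\gamma n\rceil$ of these vertices $v$, call $B(v)$ a \emph{ball} with \emph{center} $v$. From the other chosen vertices, allot $L$ to each link and call them its \emph{switches}. Each link now has a chain. We make it a task by mapping $y_0$ and $y_L$ to the first and second position of the link.

The balls and the sets $Q(v)$ of the switches are disjoint, and no edge joins two of them. Let $H_0$ be the graph left when they are all deleted.

Consider a component $C$ of $H_0$ with fewer than $L$ vertices. By the distance condition, it is adjacent to at most one deleted set. If that set were $Q(v)$, then $C$ would be a component of $H-N[v]$, and so would have been included in $Q(v)$. Hence $C$ is a component of $H$ or is adjacent to a ball. We call each such $C$ a \emph{block}.

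Every other component of $H_0$ is cut into connected sets of size between $L$ and $(d+1)L$, also called blocks. To do this, root a spanning tree and repeatedly remove a minimal set of at least $L$ vertices that consists of a vertex and its remaining descendants. Add the final remainder to the last set removed.

Chains, blocks and balls are called \emph{pieces}. They will be placed in this order. The task of a block or a ball has as roots its neighbors that have already been placed, mapped to their images. By Lemma~\ref{lem:piece}, the task of a block is light, whatever the order of the blocks. The task of a ball is light too, since a ball with fewer than $L$ vertices is a component of $H$.

The task of a ball stays light if we first put its center $v$ at an arbitrary unused position and make it an extra root. Indeed, a component of $H[B(v)]-v$ either contains a vertex at distance $L$ from $v$, and then has at least $L$ vertices, or has $v$ as its only neighbor. No edge of $H$ joins $v$ to another root. If $B(v)=\{v\}$, then nothing is left to do.

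Call the joints and the non-switch vertices of $H$ \emph{objects}. Each link has $L$ switches and $L-1$ joints. So the number of objects is $n$ minus the number of links, which is the number of cells. We shall put the objects into distinct cells. A cell with no object is \emph{free}. At all times,
\begin{equation}\label{eq:count}
\text{the number of free cells equals the number of unplaced objects.}
\end{equation}

\subsection{The algorithm}
To place a piece by \emph{first fit from level $i$}, find the least $j\ge i$ such that its task has a solution in the free cells of level $j$. Here and below we use the first solution in lexicographic order. The algorithm has $h+1$ stages.

\begin{itemize}
\item \emph{Stage $0$.} Place the chains and then the blocks by first fit from level $1$.
\item \emph{Stage $i$, for $1\le i<h$.} (a) Go through the unplaced balls, and place each one whose task has a solution in the currently free cells of level $i$. (b) For each cell of level $i$ that is still free, take an unplaced ball, put its center in this cell, and place the rest of the ball by first fit from level $i+1$.
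\item \emph{Stage $h$.} Place the remaining balls one by one in the free cells of level $h$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Call a level $i$ \emph{ample} while it has at least $\max\{N_iq^{-2},M\}$ free cells. Consider any collection of tasks that belong to distinct pieces in one run. A position is a root image in at most $d+3$ of them. Hence the collection splits into at most $A$ classes, each with a common pattern and pairwise disjoint root images, where $A$ depends only on $d$ and $M$. By (P1),
\begin{equation}\label{eq:few}
\text{at most $A(t_i-1)$ of these tasks have no solution in the free cells of an ample level $i$.}
\end{equation}
Cells never become free again. Thus a task that has failed at some level remains unsolvable there.

During Stage $0$ all balls are unplaced. By~\eqref{eq:count}, level $1$ then has at least $\gamma n-o(n)$ free cells, so it is ample. We prove by induction on $i=1,\dots,h-1$ that only $o(N_{i+1})$ cells of level $i+1$ are used before Stage $i+1$, and that Stage $i$(b) does not run out of balls.

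We know that level $i$ is ample before Stage $i$. A piece that is put into level $i+1$ during that time has failed at level $i$. By~\eqref{eq:few}, such pieces use at most $MAt_i=o(N_{i+1})$ cells. Stage $i$(a) does not touch level $i+1$. By~\eqref{eq:count}, at least $N_{i+1}/(2M)>At_i$ balls are therefore unplaced when it ends. All of them have failed at level $i$, so this level is no longer ample. Thus Stage $i$(b) needs at most $N_iq^{-2}+M=o(N_{i+1})$ balls. These are available, and they use $o(N_{i+1})$ cells. This completes the induction.

In particular, level $h$ is ample whenever first fit is called. Since $t_h=1$, it follows from~\eqref{eq:few} that first fit always succeeds. In Stage $h$ all free cells are at level $h$. By~\eqref{eq:count}, there are at least as many of them as there are vertices in the current ball. As $N_hq^{-2}<1$, property (P1) provides a solution.

Now every cell contains exactly one object, and it remains to place the switches. Let $z_1,\dots,z_s$ be the positions of a cell, and let its object be at $z_a$. Consider a link $z_bz_{b+1}$ with switches $v_1,\dots,v_L$. If $b<a$, send each $v_j$ to the image of $y_{j-1}$. This covers $z_b$ and the images of the joints. If $b\ge a$, send each $v_j$ to the image of $y_j$. This covers $z_{b+1}$ and the images of the joints. After doing this for all cells, every position carries exactly one vertex of $H$. The edges at a switch are present by the definition of its chain, and every other edge of $H$ belongs to a task that was solved.

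Each attempt to solve a task at one level is a search of width at most $M^2$, with a list of length at most $n^M$. There are $O(n)$ attempts. The bounds on running time and discovered edges follow.
\end{proof}

\section{The random graph is good}\label{sec:random}

We use Janson's inequality~\cite[Theorem~2.14]{JLR}. Let $(E_a)$ be a finite sequence of sets of pairs, and let $Y$ count the indices $a$ with $E_a\subset E(G(n,p))$. Put $\mu=\EE Y$ and $\overline\Delta=\sum p^{|E_a\cup E_b|}$, where the sum is over ordered pairs $(a,b)$ with $E_a\cap E_b\ne\emptyset$, including $a=b$. Then
\[
\Pr[Y\le\mu/2]\le\exp\big(-\mu^2/(8\overline\Delta)\big).
\]

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Fix $P$, $i$, $\cC$ and $t=t_i$ tasks as in (P1). Write $s=|S|$ and $m=\lceil nq^{-4}\rceil$. Divide $\cC$ into $s$ groups of at least $|\cC|/(2s)$ cells each. Every group covers at least $nq^{-3}/(3M)$ positions, while there are at most $Mt\le Mm$ root images. So we can choose $m$-sets $U_u$, $u\in S$, in different groups and avoiding all root images. We have
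\begin{equation}\label{eq:m}
m\ge t\qquad\text{and}\qquad mp^{\kappa'}\ge n^\beta q^{-4}\ge q^6.
\end{equation}

A \emph{candidate} is one of the $t$ tasks together with a choice of an image in $U_u$ for each $u\in S$. Let $Y$ count the candidates all of whose edges are present. These are solutions in $\cC$, and $\mu=tm^sp^{e(P)}$. If $e(P)=0$ then $Y=\mu$, so assume that $e(P)>0$.

Suppose that two candidates agree exactly on $X\subset S$. They share $e(X)+e(X,R)$ edges if they belong to the same task, and $e(X)$ edges otherwise. By~\eqref{eq:light} and~\eqref{eq:m},
\[
\frac{\overline\Delta}{\mu^2}
\le\sum_{|X|\ge1}\frac1{t\,(mp^{\kappa'})^{|X|}}+\sum_{|X|\ge2}\frac1{m\,(mp^{\kappa'})^{|X|-1}}
\le\frac{2^{M+1}}{tq^6}.
\]
Hence $\Pr[Y\le\mu/2]\le\exp(-tq^6/2^{M+4})$. There are $O(1)$ choices for $P$ and $i$, at most $2^{N_i}\le\exp(tq^4)$ for $\cC$, and at most $n^{Mt}$ for the tasks. A union bound proves (P1).

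For (P2), take $m=\lceil\gamma n/(4M)\rceil$ instead. The sets $U_u$ still exist, \eqref{eq:m} still holds, and the same union bound applies. When $Y>\mu/2$, some task has at least $m^sp^{e(P)}/2\ge cn^sp^{e(P)}$ solutions.
\end{proof}

\section{The algorithm can be made stable}\label{sec:stable}

\begin{proof}[Proof of Theorem~\ref{thm:stable}$(a)$]
Let $K\ge1$ be a constant. Every piece is adjacent in $H$ to $O(1)$ others. Color the blocks with $O(1)$ colors so that adjacent blocks get different colors, and order them by color. After placing the chains, we insert a \emph{trial pass} through the blocks. If the task of the current block $S$ has pattern $P$, draw $\lceil Kp^{-e(P)}\rceil$ independent uniform maps $S\to V$ from a random sequence reserved for that block. Use the first one that is a solution in the free cells of level $1$. If there is none, postpone the block. Then place the postponed blocks by first fit and continue as before. The proof of Lemma~\ref{lem:embed} shows that this algorithm succeeds on every good graph.

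Few blocks are postponed. Indeed, at least $\gamma n/2$ cells of level $1$ are free at the end of the pass. If $G$ is good, then by (P2) all but $At_1=o(n)$ blocks had at least $cn^{|S|}p^{e(P)}$ solutions at their turn. A block with that many solutions is postponed with conditional probability at most $e^{-cK}$. So the expected number of postponed blocks is at most $(e^{-cK}+o(1))n$.

Now run the algorithm on $G$ and $G'$ side by side, stopping if either run gets stuck. Condition on the graph $Z$ of resampled pairs, which a.a.s.\ has maximum degree at most $2\rho n$. Call a block \emph{discrepant} if its outcomes in the two trial passes differ, and regard all chains as discrepant. A discrepant block is a \emph{source} if its task was the same in both runs. Every other discrepant block is adjacent to an earlier discrepant piece. Let $X_j$ count the sources among the first $j$ blocks. By our choice of order, there are $O(X_j)+o(n)$ discrepant pieces at that time. The same bound holds for the size of the set $D$ of level $1$ positions used in exactly one run. Here and below the implied constants do not depend on $K$ or $\rho$.

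Suppose that the next block has the same task in both runs. Let $W$ be the graph of edges discovered so far in either run. It has bounded maximum degree. Given $Z$, the pair $(G,G')$ is determined by independent bits. The history sets some bits belonging to $W$ to $1$ and imposes a decreasing event on the others. By Harris's inequality, any set $E$ of pairs lies in $G$ with conditional probability at most $p^{|E\setminus W|}$, and the same holds for $G'$.

Let $\psi$ range over the injective extensions of the root map to $V(P)$, and let $E_\psi$ be the image of $E(P)$. We claim that
\begin{equation}\label{eq:old}
\sum_{\psi:\,E_\psi\cap W\ne\emptyset}p^{|E_\psi\setminus W|}=O\big(n^{|S|-\beta}p^{e(P)}\big).
\end{equation}
Fix the nonempty set $F\subset E(P)$ of edges mapped into $W$. In the graph $(V(P),F)$, let $S_0$ be the set of non-roots connected to a root, and let $S_1,S_2,\dots$ be the components without roots. Put $r=|S_0|+\sum_{i\ge1}(|S_i|-1)\ge1$. There are $O(n^{|S|-r})$ choices of $\psi$, and $|F|\le\kappa'r$ by~\eqref{eq:light}. Since $np^{\kappa'}=n^\beta$, this proves~\eqref{eq:old}.

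The block can be a source only if some map $\psi$ that is drawn has all its edges in $G$ or all in $G'$, and either sends a vertex of $S$ into $D$ or uses a pair of $Z$. Only an $O(|D|/n+\rho)$ fraction of the maps do one of the last two things. Together with~\eqref{eq:old}, this gives
\[
\EE X_{j+1}\le\EE X_j+CK\big(\EE X_j/n+\rho+o(1)\big)
\]
for a constant $C$. Hence $\EE X_j\le e^{CK}(\rho+o(1))n$ for all $j\le n$.

The two embeddings agree outside the balls, the postponed blocks and the discrepant pieces. The expected number of vertices in these pieces is $O(\gamma+e^{-cK}+e^{CK}\rho)n+o(n)$. Choose $\gamma$, then $K$, then $\rho$ to make this at most $\delta^2n/2$. Markov's inequality and Lemma~\ref{lem:random} finish the proof.
\end{proof}

\section{Sparser random graphs are hard}\label{sec:hard}

The bounds in Theorems~\ref{thm:search} and~\ref{thm:stable}$(b),(c)$ are uniform over algorithms. In their proofs we may therefore fix the random bits and consider only deterministic algorithms.

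\subsection{A counting lemma}
For a graph $W$ on $V$ and a bijection $\varphi\colon V(H)\to V$, let $\nu(\varphi,W)$ be the number of edges of $H$ that $\varphi$ maps outside $W$. The next lemma says that a sparse graph is very unlikely to be completed to a copy of $H$ by a small linear number of random edges.

\begin{lemma}\label{lem:gap}
Let $d\ge3$ and $1/(d-1)<\alpha<1$. There are $0<\xi\le1/2$ and $0<\theta<\alpha$ such that almost every $d$-regular graph $H$ on $n$ vertices has the following property. For every graph $W$ on $V$ with at most $n^{1+\theta}$ edges,
\[
\sum_{\varphi:\ \xi n\le\nu(\varphi,W)\le2\xi n}n^{-(\alpha-\theta)\nu(\varphi,W)}\le n^{-\theta n}.
\]
\end{lemma}

\begin{proof}
Choose $0<\eta\le1/5$ with $2\zeta:=\alpha-1/(d-1-\eta)>0$. There is $0<\xi_0\le1/4$ such that almost every $H$ satisfies
\begin{equation}\label{eq:local}
e(S)\le(1+\eta)|S|\qquad\text{whenever }|S|\le\xi_0n.
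\end{equation}
To see this standard fact, expose the partners of the $ds$ half-edges at an $s$-set in the configuration model. The expected number of $s$-sets violating~\eqref{eq:local} is at most $(en/s)^s2^{ds}(2s/n)^{(1+\eta)s}$. For small $\xi_0$ these terms sum to $o(1)$. The model gives a simple graph with probability bounded away from $0$, and~\eqref{eq:local} follows.

Put $\xi=\xi_0/8$ and $\theta=\zeta\xi/(d+2)$. Fix $F\subset E(H)$ with $\xi n\le|F|\le2\xi n$. Call a component of $H-F$ \emph{small} if it has at most $\xi_0n$ vertices. Suppose that there are $a$ small components, and let $S$ be their union. By~\eqref{eq:local}, at least $(d-2-2\eta)|C|\ge|C|/2$ edges leave each small component $C$. They all lie in $F$, so $|S|\le4|F|\le\xi_0n$. Thus at least $(d-1-\eta)|S|$ edges meet $S$.

Each small component $C$ spans at most $(d-1-\eta)(|C|-1)$ edges. This is clear for $|C|\le2$, and for $|C|\ge3$ it follows from $\frac65|C|\le\frac95(|C|-1)$. All other edges meeting $S$ lie in $F$. Subtracting, we get $|F|\ge(d-1-\eta)a$. Hence the number $b$ of components of $H-F$ satisfies
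\[
b\le(\alpha-2\zeta)|F|+1/\xi_0.
\]

Next we count the embeddings of $H-F$ into $W$. Take a rooted spanning tree of each component. Map the roots to uniformly random positions, and map each child to a random $W$-neighbor of the image of its parent, stopping if there is none. A given embedding is injective, so it arises with probability at least $n^{-b}\prod_{x\in V}(1+\deg_Wx)^{-d}$. By the inequality of arithmetic and geometric means, there are at most $n^b(3n^\theta)^{dn}$ embeddings.

There are at most $2^{dn}$ choices for $F$. Since $\theta\le\zeta$, the sum in the lemma is at most
\[
6^{dn}\,n^{1/\xi_0}\,n^{(d\theta-\zeta\xi)n}=6^{dn}\,n^{1/\xi_0}\,n^{-2\theta n}\le n^{-\theta n}.\qedhere
\]
\end{proof}

In the next two proofs we may assume that $\alpha<1$. We take $\xi$, $\theta$ and $H$ from Lemma~\ref{lem:gap}.

\subsection{Searches}
\begin{proof}[Proof of Theorem~\ref{thm:search}]
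Let $\delta=\min\{\xi,\theta/2\}$. Let $W_0$ be empty, and let $W_j$ be the graph of discovered edges just after the $j$th search that discovers a new edge. The history up to that moment says that $W_j\subset G$ and that certain sets are not contained in $G$. By Harris's inequality, a bijection $\varphi$ is an embedding into $G$ with conditional probability at most $p^{\nu(\varphi,W_j)}$. By Lemma~\ref{lem:gap}, the probability that $W_j$ is defined and some embedding $\varphi$ into $G$ has $\xi n\le\nu(\varphi,W_j)\le2\xi n$ is at most $n^{-\theta n}$.

Suppose that the discovered edges eventually contain a copy of $H$, given by $\varphi$. Then $\nu(\varphi,W_j)$ decreases from $dn/2$ to $0$ in steps of at most $\xi n$. So it lies in $[\xi n,2\xi n]$ for some $j\le n^{1+\delta}$. A union bound over $j$ completes the proof.
\end{proof}

\subsection{Stable algorithms}
\begin{proof}[Proof of Theorem~\ref{thm:stable}$(b)$]
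Let $\pi=\pi(\cA,H,\rho,\xi n/d)$, and call a pair of graphs \emph{close} if the event defining $\pi$ holds for it. Put
\[
K=\lceil2/\theta\rceil,\qquad\ell=\lceil\rho^{-1}\log n\rceil,\qquad T=2K\ell.
\]
Let $G_0=G(n,p)$, and obtain $G_{t+1}$ from $G_t$ by resampling each pair with probability $\rho$. Let $\mathcal E$ be the event that $(G_t,G_{t+1})$ is close for all $t<T$. The pair $(G_0,G_1)$ is exchangeable and closeness is symmetric. So the operator
\[
(\Phi f)(G_0)=\EE\big[\mathbf 1\{(G_0,G_1)\text{ is close}\}f(G_1)\mid G_0\big]
\]
is self-adjoint with respect to the law of $G_0$. Since $T$ is even, the spectral theorem and Jensen's inequality give
\begin{equation}\label{eq:lower}
\Pr[\mathcal E]=\langle1,\Phi^T1\rangle\ge\langle1,\Phi1\rangle^T=\pi^T.
\end{equation}

We now bound $\Pr[\mathcal E]$ from above. Let $E_t$ be the edge set of the copy $\cA(G_t)$, or the empty set if $\cA$ fails on $G_t$. Set $\tau_0=0$ and $W_j=E_{\tau_0}\cup\dots\cup E_{\tau_j}$, where $\tau_{j+1}$ is the first $t>\tau_j$ with $|E_t\setminus W_j|\ge\xi n$. If $\mathcal E$ holds, then one of two cases occurs.

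\smallskip
\noindent\textbf{Case 1:} $\tau_{j+1}\le\tau_j+\ell$ for all $j<K$. Since $|E_{t+1}\setminus E_t|\le\xi n$ for $t<T$, we have $\xi n\le|E_{\tau_{j+1}}\setminus W_j|\le2\xi n$ for all $j<K$. Thus $G_0\cup\dots\cup G_T$ contains a sequence of $K+1$ copies of $H$ in which each copy after the first adds between $\xi n$ and $2\xi n$ edges to the union of its predecessors. The graph $G_0\cup\dots\cup G_T$ is a binomial random graph with edge probability at most $p(1+\rho T)\le n^{-\alpha+\theta}$. Applying Lemma~\ref{lem:gap} $K$ times, we find that the expected number of such sequences is at most $n^n\cdot n^{-\theta Kn}\le n^{-n}$.

\smallskip
\noindent\textbf{Case 2:} there is a first $j<K$ with $\tau_{j+1}>\tau_j+\ell$. Then $\tau_j+\ell\le T$, and $G_{\tau_j+\ell}$ contains at least $dn/2-\xi n\ge n$ edges of $W_j$. Condition on the process up to the stopping time $\tau_j$. The edges of $G_{\tau_j+\ell}$ are then independent, and each has probability at most $p+e^{-\rho\ell}\le2n^{-\alpha}$. As $|W_j|\le Kdn$, this case has probability at most $K2^{Kdn}(2n^{-\alpha})^n$.

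\smallskip
Hence $\Pr[\mathcal E]\le n^{-\alpha n/2}$. Since $T\le4K\rho^{-1}\log n$, inequality~\eqref{eq:lower} gives $\pi\le\exp(-\alpha\rho n/(8K))$. We take $\delta=\min\{\xi/d,\alpha/(8K)\}$.
\end{proof}

For clique factors the obstruction is different: any two factors are far apart.

\begin{proof}[Proof of Theorem~\ref{thm:stable}$(c)$]
Take two distinct $K_{d+1}$-factors on $V$ and delete their common cliques. The remaining cliques of either factor cover the same set, of size $s\ge1$, say. The first factor has $ds/2$ edges on this set. Each remaining clique of the second factor meets at least two cliques of the first, so it has at least $d$ edges outside the first factor. The union of the factors therefore has at least $ds/2+ds/(d+1)=\lambda_ds$ edges on these $s$ vertices.

Choose $\delta>0$ with $\lambda_d(\alpha-2\delta)>1$. The graph $G\cup G'$ is a binomial random graph with edge probability at most $2p$. The probability that some $s\le(d+1)n^\delta$ of its vertices span at least $\lambda_ds$ edges is at most
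\[
\sum_{1\le s\le(d+1)n^\delta}\big(n(2s^2p)^{\lambda_d}\big)^s=o(1).
\]
Outside this event, two embeddings of $H$ into $G\cup G'$ that differ on at most $n^\delta$ vertices have the same edge set. But, given $G$, the copy $\cA(G)$ survives in $G'$ with probability $(1-\rho(1-p))^{dn/2}\le e^{-\rho n/2}$.
\end{proof}

\subsection{Polynomials and circuits}
\begin{proof}[Proof of Corollary~\ref{cor:models}]
Let $\sigma$ be the success probability. On success, let $\cA(G)$ be the embedding found, choosing the first one if there are several. Given the set of pairs that are not resampled and their states, $G$ and $G'$ are independent and identically distributed. So both runs succeed with probability at least $\sigma^2$. By Theorem~\ref{thm:stable}, it suffices to find $\rho$ with $\rho n\to\infty$ such that the following event has probability $o(1)$: both runs succeed, and their outputs differ on more than $k$ vertices.

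$(i)$ Let $D\ge1$ bound the degree, with $D=o(k)$, and put $\rho=\sqrt{k/D}/n$. In the $p$-biased Fourier basis, resampling multiplies the terms of degree $j$ by $(1-\rho)^j$ in expectation. Hence
\[
\EE\|f(G)-f(G')\|_2^2\le2\rho D\,\EE\|f\|_2^2=O(\sqrt{kD})=o(k).
\]
The event above implies $\|f(G)-f(G')\|_2^2\ge k/18$, so Markov's inequality applies.

$(ii)$ Let $r=\lceil3\log_2n\rceil$. Rounding $p$ down to a multiple of $2^{-r}$ changes $\sigma$ by $O(1/n)$. Each edge indicator can then be computed from $r$ uniform bits by a circuit of depth $2$ and polynomial size. Boppana's theorem~\cite{Boppana} states that a Boolean function computed in constant depth $a$ and size $N$ has total influence $O((\log N)^{a-1})$ under the uniform measure. Thus every output bit of the composed circuit has total influence $I=O(k^{(b+1)/(b+2)})$. By changing the resampled input bits one at a time, we see that an output bit differs between $G$ and $G'$ with probability at most $\rho I$. For $\rho=(\log n)/n$, the expected number of output bits that differ is $O(I\log^2n)=o(k)$. Markov's inequality applies again.
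\end{proof}

\section{Concluding remarks}

The two terms in $\kappa_d$ have different origins. The term $d-1$ is the number of edges per vertex that must be found in order to add the last small part of an expander. The term $\lambda_d$ is the density of the sparsest structure that lets a clique factor be rearranged locally.

If $H$ is a $K_{d+1}$-factor and $L>d+1$, then only the last alternative of Lemma~\ref{lem:piece} is used, and the proof of Theorem~\ref{thm:alg} works with $\kappa=\lambda_d$. So for $K_r$-factors, for every $r\ge3$, the algorithm and the obstruction of Theorem~\ref{thm:stable}$(c)$ meet at $p=n^{-2r/((r-1)(r+2))}$. The factors exist from $p=n^{-2/r+o(1)}$ on~\cite{JKV}.

We have treated the hardest members of $\cF_n(d)$. The result of~\cite{FKNP} locates the existence threshold of every individual graph up to a logarithmic factor, and one would like an algorithmic counterpart.

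\begin{problem}
For an arbitrary sequence of graphs $H_n\in\cF_n(d)$, determine the supremum of those $\alpha$ for which $H_n$ can a.a.s.\ be found in $G(n,n^{-\alpha})$ by searches of bounded width that discover $n^{1+o(1)}$ edges.
\end{problem}

\end{document}
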